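# Phase-noise induced transition to classical simulability in Gaussian Boson Sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the output distribution of collision-free Gaussian Boson Sampling with phase-noisy sources and a Haar-random interferometer. For $n$ photons and independent source phases $\phi$, it is a mixture of two distributions, up to vanishing total variation error. One is the ideal distribution, with weight $F=|\mathbb E e^{i\phi}|^n$. The other is a background that depends only on singular values and can be sampled in polynomial time, at a cost independent of the noise. Gaussian phase noise of any variance much larger than $1/n$ therefore makes the experiment classically simulable. At variance $O(1/n)$ a finite fraction of the ideal distribution survives. We extend the simulation to correlated phase and amplitude fluctuations, and show that the interference-sector model of Cilluffo, Kost and Plenio obeys the same law in the Gaussian limit.

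---

Gaussian Boson Sampling (GBS) [1], like standard Boson Sampling [2], is believed to be classically hard. Its value as a test of quantum advantage depends on how much noise this hardness tolerates. For Haar-random interferometers, any constant rate of photon loss is now known to admit a polynomial-time sampler [3–5]. These algorithms truncate the output at a low correlation order, an idea first developed for Gaussian matrix noise [6,7]. Their cost grows exponentially with the inverse noise rate, so they give no polynomial bound when the noise decays as a power of the photon number $n$. For Gaussian matrix noise, hardness survives at strength $O(1/n)$ and has been conjectured to survive at any vanishing strength [8].

Much less is known about phase noise. Parýzková *et al.* [9] studied dephased sources numerically with matrix product operators and did not find that simulation becomes easy. Cilluffo, Kost and Plenio [10] sorted the terms of the squared Hafnian into interference sectors $I_k$. In an effective model, they showed that phase diffusion damps each sector by a weight $w_k$. Complete dephasing then leaves a dimer partition function, of a kind that can be sampled classically [11]. Their analysis leaves open how the distribution as a whole changes, and how much noise makes it simulable.

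In this Letter we answer both questions, for fluctuations of the physical sources as well as for the effective model. The distribution is governed by a single number, the weight of the highest sector $k=n/2$. It becomes simulable as soon as that weight is small, which happens long before the dimer limit is reached. The result resembles the white-noise approximation for random circuits [12], with a structured background in place of the uniform distribution. The proof combines the two-copy representation theory used in Refs. [13,14] with a conditional second moment in the spirit of Ref. [15].

*Fock-space representation.* Each source $a$ occupies its own one or two of the $M$ modes and is described by a quadratic polynomial $Q_a$. We have $Q_a(x)=x_ix_j$ for a two-mode squeezer and $Q_a(x)=x_i^2/\sqrt2$ for a single-mode squeezer. The input state is proportional to

$$\exp\Big\{\tfrac12\sum_{ij}T_{ij}\hat a_i^\dagger\hat a_j^\dagger\Big\}|0\rangle,\qquad \tfrac12x^{\mathsf T}Tx=\sum_a\theta_aQ_a(x).$$

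Put $\Theta=\sum_a|\theta_a|^2$ and $u_a=\theta_a/\sqrt\Theta$.

We fix an even photon number $n=2N$ and a number $K\ge n^2$. We call $T$ *admissible* if its operator norm satisfies $\|T\|^2\le\Theta/K$. This holds for $K$ equal two-mode squeezers, so $K$ is an effective number of sources. Admissibility implies $|u_a|^2\le1/K$ and $M\ge2K$.

When all modes are equally squeezed we may take $K=M/2$, and $K\gg n^2$ is then exactly the collision-free regime. Up to a logarithm, it is also the range in which GBS has weak second-moment anticoncentration [16].

For a complex symmetric matrix $X$, define $h_j(X)$ by

$$\det(1-zX^\dagger X)^{-1/2}=\sum_{j\ge0}h_j(X)z^j. \tag{1}$$

An interferometer $U$ maps $T$ to $\tau=U^{\mathsf T}TU$. Conditioned on $n$ photons, the probability of finding one in each mode of a set $S$ is [1]

$$p_T(S)=\frac{|\mathrm{Haf}\,\tau_S|^2}{h_N(T)},$$

where $\tau_S$ is the principal submatrix on $S$.

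*Decomposition of probability.* We average $p_T(S)$ over all unitary mixings of the $n$ modes in $S$. The result is the probability that all photons lie in $S$, divided by the number $D=\binom{2n-1}{n}$ of ways to place them there:

$$q_T(S)=\frac{h_N(\tau_S)}{D\,h_N(T)}. \tag{2}$$

We call $q_T$ the *background* and $p_T-q_T$ the *speckle*. The background depends only on the singular values of $\tau_S$, and Eq. (1) evaluates it in $O(n^3)$ operations.

Let $\mathcal D=\binom{M+n-1}{n}$. We use clipped rejection sampling, as in Refs. [4,5]:

1. Draw $T$ from the noise model.
2. Draw an $n$-element set $S$ uniformly. Output it with probability $\min\{1,\mathcal Dq_T(S)/n\}$.
3. Repeat step 2 at most $\lceil2n\log n\rceil$ times. If every trial fails, output a fixed set.

After $T$ is drawn, this takes $O(Mn^3\log n)$ arithmetic operations. We write $q$ for the output distribution of the sampler.

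*Phase-noise induced simulability.* Let $p$ be the noisy distribution over all $n$-photon patterns, including collisions, and let $p_0$ be the ideal one. Below, $C$ denotes absolute constants, $\mathbb E_U$ is the Haar average, and

$$\delta=n^{-1/6}(\log n)^{2/3},\qquad \varepsilon=\delta+n/\sqrt K.$$

**Theorem 1.** *Start from an admissible $T$ and multiply each $\theta_a$ by $e^{i\phi_a}$, where the phases are independent with a common, arbitrary law. Put $\lambda=|\mathbb Ee^{i\phi}|$ and $F=\lambda^n$. Then*

$$\mathbb E_U\big\|p-Fp_0-(1-F)q\big\|_1\le C\varepsilon, \tag{3}$$

$$\tfrac38F-C\varepsilon\le\mathbb E_U\|p-q\|_1\le2F+C\varepsilon. \tag{4}$$

For $K\gg n^2$, the error of the sampler therefore vanishes if and only if $F\to0$. Gaussian phases of variance $s^2$ give $F=e^{-ns^2/2}$, so the transition occurs at $s^2\asymp1/n$.

The complete proofs are in the Supplemental Material. They rest on two facts.

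- The speckle of a mixture of squeezed states is bounded by the Hilbert–Schmidt norm of the mixture, restricted to the detected modes.
- Once $F$ times the ideal state is subtracted, this norm is small at every noise level.

Suppose now that each source phase diffuses with variance $\sigma^2t$, and that statistics are collected over a window $t_0$. Two configurations that differ in $k$ pairs then retain a coherence $e^{-k\sigma^2t}$, as in Ref. [10]. Averaging Eqs. (3) and (4) over $t$ gives the same bounds with $F$ replaced by

$$w_{n/2}=\frac{1-e^{-N\sigma^2t_0}}{N\sigma^2t_0}. \tag{5}$$

In Eq. (3) the background at time $t$ receives a weight proportional to $1-e^{-N\sigma^2t}$. Equation (5) is the weight that Ref. [10] assigns to its highest sector.

The sampler also works without independence or a fixed squeezing strength.

**Theorem 2.** *Let $T$, conditioned on $n$ photons, have any law on admissible matrices. Let $u,u'$ be the normalized amplitude vectors of two independent draws. Then*

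$$\mathbb E_U\|p-q\|_1\le C\varepsilon+Cn^{5/8}\big(\mathbb E|\langle u,u'\rangle|^{N}\big)^{1/2}.$$

For example, the error is $O(\varepsilon)$ whenever $|\langle u,u'\rangle|\le1-4(\log n)/n$ with probability at least $1-n^{-2}$.

The effective model of Ref. [10] places the noise on the entries of $\tau$ instead. To treat it, we pass to the Gaussian limit of $\tau_S$. Let $X$ be complex symmetric, with independent circular Gaussian entries of variance 1 off the diagonal and 2 on it. Put

$$\mathcal H=\frac{|\mathrm{Haf}X|^2}{(n-1)!!},\qquad \mathcal B=\frac{h_N(X)}{\mathbb Eh_N(X)}.$$

Let $\mathcal E_\lambda$ average over independent Gaussian phases on the off-diagonal entries, with $\mathbb Ee^{i\phi}=\lambda$. Then $\mathcal E_\lambda\mathcal H=\sum_k\lambda^{2k}I_k/(n-1)!!$ is the sector expansion of Ref. [10].

**Theorem 3.** *For every $\lambda\in[0,1]$, with $F=\lambda^n$ and $\lambda'=\min\{1,n^{1/n}\lambda\}$,*

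$$\mathbb E\big|\mathcal E_\lambda\mathcal H-F\mathcal H-(1-F)\mathcal E_{\lambda'}\mathcal B\big|\le C\delta.$$

*Uniform losses.* Uniform loss commutes with the interferometer and deletes photons independently from the output pattern. This classical operation cannot increase an $\ell^1$ distance. Equation (3) and the upper bounds in Theorems 1 and 2 therefore remain true when it is applied to all distributions, with $n$ counted before loss.

Under phase noise, the law of $n$ is proportional to $h_{n/2}(T)$ and depends on neither $U$ nor the phases. The unconditioned experiment is thus simulated by first drawing $n$. Its error is the average of the sector errors.

*Discussion.* Simulability does not require the loss of low-order interference. At $s^2=(\log n)/n$, every sector with $k\ll n/\log n$ keeps almost all of its weight, and yet Eq. (4) already gives a vanishing error. There is no conflict with Ref. [9], because our sampler does not approximate the quantum state.

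Equation (3) also gives a conditional converse. Suppose that $F$ is bounded below and that some polynomial-time sampler reproduces $p$ with vanishing error. Stockmeyer counting [17] estimates its output probabilities, and those of $q$, to relative error $1/n$ with an NP oracle. Solving Eq. (3) for $p_0$ then gives estimates of the *ideal* probabilities with vanishing mean $\ell^1$ error.

The standard hardness argument for noiseless sampling rests on the impossibility of such estimates. If they are impossible in $\mathrm{FBPP}^{\mathrm{NP}}$, then $s^2\asymp1/n$ is the threshold for all classical samplers. We do not prove this hypothesis.

Our results have three limitations.

- They need $K\gg n^2$, so they do not cover experiments with many collisions.
- The error decays at a fixed polynomial rate. In contrast, Refs. [3–5] reach any inverse-polynomial error at constant loss.
- They hold on average over $U$. This is to be expected, since Scattershot Boson Sampling [18] is a special choice of $U$ that is insensitive to the source phases [10].

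*Conclusion.* Up to a vanishing error, a phase-noisy collision-free GBS device returns an ideal sample with probability $F$ and a classically generated sample otherwise. This makes the trade-off between photon number and phase stability quantitative. For diffusing phases, an advantage at vanishing error requires $n\sigma^2t_0$ to remain bounded.

---

# Supplemental Material

We assume that $n$ is large, since otherwise all three theorems hold after increasing $C$. The numbers $c_j=\binom{2j}{j}4^{-j}$ are the coefficients of $(1-z)^{-1/2}$. They are decreasing and log-convex, and $1/(2\sqrt j)\le c_j\le(1+j)^{-1/2}$ for $j\ge1$.

## I. Restriction to the detected modes

We identify states with polynomials. The inner product is $\langle f|f'\rangle=\mathbb E\,\overline{f(x)}f'(x)$, where $x$ is a standard complex Gaussian vector. The $j$-pair component of the input is $f_{T,j}=(x^{\mathsf T}Tx/2)^j/j!$, which has squared norm $h_j(T)$. Put $\psi_T=f_{T,N}/\sqrt{h_N(T)}$.

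The columns of $U$ in $S$ form a Haar-random $M\times n$ isometry $Y$. Define $(R_Yf)(\alpha)=f(Y\alpha)$. On $n$-photon states, $R_Y^\dagger R_Y$ is a projector of rank $D$. By Schur's lemma its mean is $D/\mathcal D$ times the identity. For Hermitian $\Delta$ we therefore have

$$\Delta_Y:=\frac{\mathcal D}{D}R_Y\Delta R_Y^\dagger,\qquad \mathbb E\|\Delta_Y\|_1\le\|\Delta\|_1. \tag{S1}$$

With $|\mathbf 1\rangle=\alpha_1\cdots\alpha_n$, define

$$p_\Delta(S)=\frac{D}{\mathcal D}\langle\mathbf 1|\Delta_Y|\mathbf 1\rangle,\qquad q_\Delta(S)=\frac{\operatorname{tr}\Delta_Y}{\mathcal D}.$$

For $\Delta=|\psi_T\rangle\langle\psi_T|$ these are $p_T$ and $q_T$. In that case

$$\Delta_Y=L_T|\psi_X\rangle\langle\psi_X|,\qquad X=Y^{\mathsf T}TY,\qquad L_T=\frac{h_N(X)}{b_N},$$

where $b_j=\mathbb Eh_j(X)$.

Every pattern has mean probability $1/\mathcal D$, and $1-n^2/M\le\binom Mn/\mathcal D\le1$. Collisions thus have mean probability at most $n^2/M$.

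*Mean weights.* The logarithm of the generating function (1) for $T$ lies coefficientwise between $\Theta z$ and $-K\log(1-\Theta z/K)$. Hence

$$\Theta^j/j!\le h_j(T)\le e^{j^2/2K}\,\Theta^j/j!. \tag{S2}$$

Schur's lemma gives $b_j=h_j(T)\binom{2j+n-1}{2j}/\binom{2j+M-1}{2j}$. For $j\le n$, this is within a constant factor of $(\Theta/M^2)^j\beta_j/(n-1)!$, where $\beta_j=(2j+n-1)!/j!$.

Define

$$\kappa(v)=\log\frac{(1+v/2)^2}{1+v},\qquad \Lambda(v)=\int_0^v\kappa,\qquad \gamma=\frac{8n\Theta}{M^2}.$$

For $|t|\le N$, Stirling's formula gives

$$\frac{\beta_{N+t}}{\beta_N}=(8n)^te^{N\Lambda(t/N)+O(\log n)},\qquad \frac{b_{N+t}}{b_N}=\gamma^te^{N\Lambda(t/N)+O(\log n)}. \tag{S3}$$

On $[0,1]$ we have $v^2/9\le\kappa(v)\le v^2/4$, so $v^3/27\le\Lambda(v)\le v^3/12$. Since $\kappa'(v)=v/[(1+v)(2+v)]$, both $\kappa(v)$ and $\kappa(-v)-\kappa(v)$ are nonnegative and increasing there.

*At most one pair per source.* For a set $A$ of sources, write $u_A=\prod_{a\in A}u_a$ and $Q_A=\prod_{a\in A}Q_a$. The $Q_A$ are orthonormal. Put

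$$\psi_T^\circ=\sqrt{N!}\sum_{|A|=N}u_AQ_A.$$

Its squared norm is the probability that $N$ independent draws from $|u_a|^2$ are distinct, which is at least $1-N^2/2K$. Also,

$$\langle\psi_T^\circ|\psi_T\rangle=\|\psi_T^\circ\|^2\big[\Theta^N/(N!\,h_N(T))\big]^{1/2}.$$

Equation (S2) then gives

$$\|\psi_T-\psi_T^\circ\|\le Cn/\sqrt K. \tag{S4}$$

For a mixture of states $\psi_T$, a superscript $\circ$ means that each is replaced by $\psi_T^\circ$. We write $\rho$ for the noisy state and $\rho_0$ for the ideal one.

## II. Average over the interferometer

**Lemma 1.** *In the setting of Theorem 1:*

- (a) $\mathbb E[\operatorname{tr}(\rho_0^\circ)_Y]^2\le Cn^{1/4}$.
- (b) $\mathbb E[\operatorname{tr}(\rho^\circ-\rho_0^\circ)_Y]^2\le C(1-\lambda^2)^2n^{5/4}$.
- (c) $\mathbb E\|(\rho^\circ-F\rho_0^\circ)_Y\|_2^2\le Cn^{-3/4}$.

*In the setting of Theorem 2:*

- (d) $\mathbb E\|\rho^\circ_Y\|_2^2\le Cn^{5/4}\,\mathbb E|\langle u,u'\rangle|^N+C/n$.

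*Proof.* Let $G$ be an $M\times n$ standard complex Gaussian matrix, with polar decomposition $G=YH$. The factor $H$ is independent of $Y$, and its law is invariant under unitary conjugation. Put $\Gamma=R_G^\dagger R_G/\mathbb E\|\alpha\|^{2n}$, where $\alpha\in\mathbb C^n$ is standard Gaussian. Then $\mathbb E\Gamma=1$, and Schur's lemma gives

$$\mathbb E[\Gamma\,|\,Y]=(\mathcal D/D)R_Y^\dagger R_Y.$$

By Jensen's inequality,

$$\mathbb E(\operatorname{tr}\Delta_Y)^2\le\mathbb E(\operatorname{tr}\Gamma\Delta)^2,\qquad \mathbb E\|\Delta_Y\|_2^2\le\mathbb E\operatorname{tr}(\Gamma\Delta\Gamma\Delta). \tag{S5}$$

The second inequality is for $\Delta\ge0$, where the trace equals the convex function $\|\Delta^{1/2}\Gamma\Delta^{1/2}\|_2^2$ of $\Gamma$.

Now $\langle f|R_G^\dagger R_G|f'\rangle=\mathbb E_\alpha\overline{f(G\alpha)}f'(G\alpha)$. Using two independent vectors $\alpha,\alpha'$ and homogeneity, we obtain

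$$\mathbb E\langle f_1|\Gamma|f_2\rangle\langle f_3|\Gamma|f_4\rangle=\mathbb E\,\overline{f_1(x)}f_2(x)\overline{f_3(y)}f_4(y). \tag{S6}$$

Here $r=|\langle\alpha,\alpha'\rangle|/(\|\alpha\|\|\alpha'\|)$ has moments $\mathbb Er^{2k}=1/\binom{n+k-1}{k}$. Given $r$, the pairs $(x_i,y_i)$ are independent pairs of standard complex Gaussians with correlation $r$.

Take $f_i=Q_{A_i}$. For fixed $r$, the expectation in (S6) factorizes over sources. By phase invariance, it vanishes unless each source that occurs is of one of the following types:

| Sets containing the source | Factor | Number of such sources |
|---|---|---|
| $A_1,A_2$ only, or $A_3,A_4$ only | $1$ | $m$ of each kind |
| $A_1,A_4$ only, or $A_2,A_3$ only | $r^2$ | $j$ of each kind |
| all four | at most $6$ | $d$ |

The counts satisfy $m+j+d=N$. Since $\sum_a|u_a|^2=1$ and $\sum_a|u_a|^4\le1/K$, the total weight of the configurations with given $(j,d)$ is at most

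$$N!^2\,\frac{\mathbb Er^{4j}\,(6/K)^d}{m!^2\,j!^2\,d!}\le\omega_j\frac{(3/2)^d}{d!},\qquad \omega_j:=\frac{\binom Nj^2}{\binom{n+2j-1}{2j}}\le c_je^{-j(j-1)/N}. \tag{S7}$$

In particular, $\sum_j\omega_jj^k\le Cn^{(2k+1)/4}$ for $k=0,1,2$.

The operators in (a)–(c) have matrix elements $N!\,u_A\bar u_B\,\hat\Delta(|A\setminus B|)$ for some function $\hat\Delta$. In the first bound of (S5), each configuration carries the factor $\hat\Delta(j)^2$. In the second it carries $\hat\Delta(m)^2$.

For (a) we have $\hat\Delta=1$. For (b) we have $|\hat\Delta(j)|=1-\lambda^{2j}\le j(1-\lambda^2)$. Summing (S7) proves both.

For (c), note that $\mathbb E\psi_T^\circ$ is $(\mathbb Ee^{i\phi})^N$ times the ideal vector. Hence $\rho^\circ-F\rho_0^\circ$ is a covariance operator and is positive. Moreover,

$$\hat\Delta(m)=(1-\lambda^2)\sum_{i=m}^{N-1}\lambda^{2i}\le\frac{N-m}{N}=\frac{j+d}{N}.$$

Summing (S7) gives $Cn^{5/4}/N^2$, which proves (c).

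For (d), we bound (S6) with $f_1=f_4=\psi_T^\circ$ and $f_2=f_3=\psi_{T'}^\circ$. Put $v_a=\bar u_au_a'$ and $\zeta=\max\{|\langle u,u'\rangle|,\frac12\}$. Fix the set $E$ of sources in the last two rows of the table, so that $|E|\le n$. The sum over the first row is the coefficient of $z^mz'^m$ in

$$\prod_{a\notin E}(1+zv_a+z'\bar v_a).$$

Let $m\ge1$, and take $|z|=|z'|=R=m/\zeta\le n$. The inequality $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ bounds the product by

$$\exp\big[2R(\zeta+n/K)+2R^2/K\big]\le e^{2m+4}.$$

By Cauchy's estimate, the coefficient is at most $Cn\zeta^{2m}/m!^2$. This bound also holds for $m=0$. So the weight (S7) acquires the factor $Cn\zeta^{2m}$.

For $j\le N/2$ we use $\zeta^{2m}\le4^d\zeta^N$. For $j>N/2$ the weight $\omega_j$ is exponentially small in $n$. Summing over $j$ and $d$ proves (d). ∎

By (a), (S1), (S4) and the Cauchy–Schwarz inequality, every admissible $T$ and every event $E$ satisfy

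$$\mathbb E[L_T\,1_E]\le Cn^{1/8}\sqrt{\Pr E}+Cn^2/K. \tag{S8}$$

## III. Average within the detected modes

We call $X=Y^{\mathsf T}TY$ *regular* if

$$h_N(X)\ge b_N/n\qquad\text{and}\qquad h_j(X)\le n^3b_j\quad(0\le j\le n).$$

This property is invariant under $Y\to YW$ for $W\in U(n)$. By Markov's inequality, the second condition fails with probability at most $2/n^2$. When the first fails, $L_T<1/n$. So (S8) gives

$$\mathbb E[L_T\,1_{\rm irregular}]\le C\varepsilon. \tag{S9}$$

For a Hermitian operator $\Omega$ on $n$ photons in $n$ modes, put $\ell(\Omega)=D\langle\mathbf 1|\Omega|\mathbf 1\rangle-\operatorname{tr}\Omega$.

**Lemma 2.** *Let $\nu$ be a signed measure of total variation $|\nu|$ on matrices $X$, each regular for some admissible $T$. Let $\Omega=\int|\psi_X\rangle\langle\psi_X|\,d\nu$. For Haar-random $W\in U(n)$,*

$$\mathbb E_W\,\ell(R_W\Omega R_W^\dagger)^2\le\|\Omega\|_2^2+C\delta^2|\nu|^2.$$

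*Proof.*

*a. Two-copy formula.* Let $\hat a_i$ and $\hat a_i'$ be the modes of two copies. Introduce the Schwinger spin with $J_+=\sum_i\hat a_i^\dagger\hat a_i'$. A product of two $n$-photon states has $J_z=0$.

We use $U(n)\times U(2)$ duality [19]. The space of two $n$-photon states is the multiplicity-free sum of the irreducible $U(n)$-modules with Young diagrams $(n+J,n-J)$, for $0\le J\le n$. The projector $\Pi_J$ on the $J$th module is the projector on total spin $J$. As $n$ is even, the swap acts on this module as $(-1)^J$. Its dimension is

$$d_J=\binom{2n+J-1}{n+J}\binom{2n-J-1}{n-J}\frac{(n-1)(2J+1)}{(n+J+1)(2n-J-1)}.$$

Consider a spin-$J$ unit vector with zero component along one axis. A rotation by $\vartheta$ about a perpendicular axis has as its expectation the Legendre polynomial

$$\mathsf P_J(\cos\vartheta)=\sum_{k=0}^Jc_kc_{J-k}e^{i(J-2k)\vartheta}. \tag{S10}$$

In the state $|\mathbf 1\rangle|\mathbf 1\rangle$, a rotation about the $x$ axis has expectation $\cos^n\vartheta$. The Legendre expansion of this function gives the spin distribution of the state:

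$$P_{\mathbf 1}(J)=\frac{(2J+1)\,n!}{(n-J)!!\,(n+J+1)!!}$$

for even $J$, and zero for odd $J$.

For even $J$ put $g(J)=D^2P_{\mathbf 1}(J)/(2d_J)$. By Schur's lemma,

$$D^2\,\mathbb E_W\big(R_W^\dagger|\mathbf 1\rangle\langle\mathbf 1|R_W\big)^{\otimes2}=2\sum_{J\text{ even}}g(J)\Pi_J.$$

Also, $2\sum_{J\text{ even}}\Pi_J$ is the identity plus the swap. Writing $P_{XX'}(J)=\|\Pi_J\,\psi_X\otimes\psi_{X'}\|^2$, we get

$$\mathbb E_W\ell^2=\|\Omega\|_2^2+2\iint\sum_{J\text{ even}}[g(J)-1]\,P_{XX'}(J)\,d\nu\,d\nu. \tag{S11}$$

Simplifying the factorials gives

$$g(2t)=\frac{2n-2t-1}{2n-2}\,\frac{c_{N-t}}{c_N}\,\frac{\beta_N^2}{\beta_{N+t}\beta_{N-t}}. \tag{S12}$$

With $v=J+3/2$, consecutive values satisfy

$$\frac12\log\frac{g(J+2)}{g(J)}=\operatorname{artanh}\frac{v}{n+\frac12}-\operatorname{artanh}\frac{v}{2n-\frac12}-\operatorname{artanh}\frac{v}{2n-\frac32}.$$

The terms of order $v/n$ cancel, so the right side is $O(v/n^2+v^3/n^3)$ for $v\le n/2$. Since $g(0)=1+O(1/n)$, it follows that

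$$|g(J)-1|\le C(1/n+J^4/n^3)\qquad(J\le n^{3/4}). \tag{S13}$$

It remains to show that large spins are negligible in (S11).

*b. Spin of two equal copies.* Write $h_j=h_j(X)$, and put

$$\Psi=\sum_{|t|\le N}f_{X,N+t}\otimes f_{X,N-t}.$$

This is the $2n$-photon part of two identical squeezed states. It is invariant under real rotations between the copies, so $J_y\Psi=0$.

Let $\Psi_J$ be its spin-$J$ part. By (S10), a fraction $c_kc_{J-k}$ of $\|\Psi_J\|^2$ lies at $J_z=J-2k$. The component of $\Psi$ with $J_z=2t$ has squared norm $h_{N+t}h_{N-t}$. Hence

$$h_N^2P_{XX}(2t)=c_t^2\|\Psi_{2t}\|^2\le c_{2t}\|\Psi_{2t}\|^2\le h_{N+t}h_{N-t}. \tag{S14}$$

Moreover, $P_{XX}$ vanishes at odd spin.

*c. Use of regularity.* Let $x_1\ge\dots\ge x_n$ be the squared singular values of $X$. Let $\tilde h_j$ be the coefficients of $\prod_{i\text{ odd}}(1-zx_i)^{-1}$. This sequence is a convolution of geometric sequences, so it is log-concave.

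The inequalities $x_{2i}\le x_{2i-1}$ give $h_j\le\tilde h_j$. The inequalities $x_{2i}\ge x_{2i+1}$ show that the series (1) dominates

$$(1-zx_1)^{-1/2}\prod_{i\ge3\text{ odd}}(1-zx_i)^{-1}$$

coefficientwise, so $h_j\ge c_j\tilde h_j$. Thus $h_j\le\tilde h_j\le2\sqrt n\,h_j$ for $j\le n$.

For regular $X$ and $0\le t\le N$, Eq. (S3) gives

$$h_{N\pm t}/h_N\le n^C\gamma^{\pm t}e^{N\Lambda(\pm t/N)}. \tag{S15}$$

Put $t_*=\lceil(N^2\log n)^{1/3}\rceil$. For $t\le t_*$ we have $N\Lambda(t/N)\le\log n$, so $h_{N+t}/h_N\le n^C\gamma^t$. For $t\ge t_*$, log-concavity gives

$$\tilde h_{N+t}/\tilde h_N\le(\tilde h_{N+t_*}/\tilde h_N)^{t/t_*}.$$

Therefore $h_{N+t}/h_N\le n^{C(1+t/t_*)}\gamma^t$ for all $0\le t\le N$. Combining this with (S14) and the lower-sign case of (S15), we find

$$P_{XX}(2t)\le n^{C(1+t/t_*)}e^{N\Lambda(-t/N)}.$$

Define

$$\Phi(J)=-N\Lambda(-J/n)-\tfrac12N\Lambda(J/n).$$

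By the properties of $\kappa$ in Sec. I, $\Phi$ is convex and increasing on $[0,n]$. Since $\frac12N\Lambda(t/N)\ge(t/t_*)^3(\log n)/54$,

$$e^{\Phi(2t)}P_{XX}(2t)\le n^{C(1+t/t_*)-(t/t_*)^3/54}.$$

The exponent is bounded above by a constant. Hence

$$\sum_JP_{XX}(J)e^{\Phi(J)}\le n^C. \tag{S16}$$

*d. Spin of two different copies.* For $\xi\ge0$, let $\chi(X,X')$ be the expectation of $e^{\xi J_x}$ in $\psi_X\otimes\psi_{X'}$. Normal ordering gives

$$\chi(X,X')=\cosh^{2n}(\xi/2)\sum_k\frac{\tanh^{2k}(\xi/2)}{k!^2}\sum_{\mathbf i,\mathbf j}\langle\hat a_{\mathbf i}^\dagger\hat a_{\mathbf j}\rangle_X\,\overline{\langle\hat a_{\mathbf i}^\dagger\hat a_{\mathbf j}\rangle}_{X'}.$$

Here $\mathbf i,\mathbf j$ run over $k$-tuples of modes, and $\hat a_{\mathbf j}$ is the corresponding product. This is an inner product, so $\chi(X,X')^2\le\chi(X,X)\chi(X',X')$.

On the other hand, $\chi(X,X')=\sum_JP_{XX'}(J)\mathsf P_J(\cosh\xi)$. Equation (S10) gives $c_Je^{\xi J}\le\mathsf P_J(\cosh\xi)\le e^{\xi J}$.

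Fix $J_1\ge1$ and choose $\xi=\Phi(J_1)-\Phi(J_1-1)$. By convexity, $\xi J\le\xi J_1-\Phi(J_1)+\Phi(J)$ at every integer $J\in[0,n]$. For regular $X$ and $X'$, Eq. (S16) now yields

$$c_{J_1}e^{\xi J_1}P_{XX'}(J_1)\le\chi(X,X')\le n^Ce^{\xi J_1-\Phi(J_1)}.$$

Thus $P_{XX'}(J)\le n^Ce^{-\Phi(J)}$ for all $J$.

*e. Summation.* By (S3) and (S12), both $g(J)$ and $1$ are at most $n^Ce^{\Phi(J)-N\Lambda(J/n)/2}$. Therefore

$$|g(J)-1|\,P_{XX'}(J)\le n^Ce^{-J^3/(108n^2)}.$$

Put $J_0=C_1n^{2/3}(\log n)^{1/3}$ with a sufficiently large constant $C_1$. The spins $J>J_0$ contribute at most $1/n$ to the sum in (S11). By (S13), the others contribute at most $CJ_0^4/n^3\le C\delta^2$. ∎

**Lemma 3.** *Let $\Delta=\int|\psi_T\rangle\langle\psi_T|\,d\nu(T)$, where $\nu$ is a signed measure on admissible matrices with $|\nu|\le2$. Then*

$$\mathbb E_U\sum_S|p_\Delta(S)-q_\Delta(S)|\le\mathbb E\|\Delta_Y^\circ\|_2+C\varepsilon.$$

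*Proof.* The left side is at most $\mathbb E|\ell(\Delta_Y)|$. Replace $Y$ by $YW$, which has the same law. Split $\Delta_Y=\Omega+\Omega'$ into the contributions of regular and irregular $X$.

Equation (S9) gives $\mathbb E\|\Omega'\|_1\le C\varepsilon$. Averaging over $W$ then gives $\mathbb E|\ell(R_W\Omega'R_W^\dagger)|\le2\,\mathbb E\|\Omega'\|_1\le C\varepsilon$.

For the regular part, Lemma 2 gives

$$\mathbb E_W|\ell(R_W\Omega R_W^\dagger)|\le\|\Delta_Y\|_2+\|\Omega'\|_1+C\delta\int L_T\,d|\nu|.$$

We average over $Y$ and use $\mathbb EL_T=1$. By (S1) and (S4), replacing $\Delta$ by $\Delta^\circ$ costs at most $Cn/\sqrt K$. ∎

## IV. Error of the sampler

Let $\bar q=\mathbb E_Tq_T$, and let $q_0$ be the noiseless background. In the setting of Theorem 1, apply Lemma 3 to $\Delta=\rho-F\rho_0$ and use Lemma 1(c). This gives

$$\mathbb E_U\sum_S|p-Fp_0-\bar q+Fq_0|\le C\varepsilon. \tag{S17}$$

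Lemma 1(b), together with (S1) and (S4), gives

$$\mathbb E_U\sum_S|\bar q-q_0|\le C(1-\lambda^2)n^{5/8}+Cn/\sqrt K. \tag{S18}$$

Since $F(1-\lambda^2)\le1/N$, the right side of (S18) multiplied by $F$ is at most $C\varepsilon$. Collisions contribute at most $2n^2/M$. So Eq. (3) holds with $\bar q$ in place of $q$.

*Normalization of the background.* Fix any admissible $T$, and apply (S17) and (S18) to an auxiliary phase noise with $F=1/2$. We obtain

$$\mathbb E_U\sum_S\big|p-\tfrac12p_T-\tfrac12q_T\big|\le C\varepsilon.$$

Both $p$ and $p_T$ sum to one, apart from collisions. Hence $\mathbb E_U|1-\sum_Sq_T(S)|\le C\varepsilon$.

*Rejection step.* Put $\tilde q_T=\min\{q_T,n/\mathcal D\}$ and $Z=\sum_S\tilde q_T(S)$. Since $\Pr(L_T>n)\le1/n$, Eq. (S8) gives

$$\mathbb E_U\|q_T-\tilde q_T\|_1\le\mathbb E[L_T1_{L_T>n}]\le C\varepsilon.$$

It follows that $\mathbb E_U|1-Z|\le C\varepsilon$.

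An accepted sample has law $\tilde q_T/Z$, which is at distance $|1-Z|$ from $\tilde q_T$. Each trial succeeds with probability at least $Z/n$. If $Z\ge1/2$, all trials fail with probability at most $1/n$. Also, $\Pr(Z<1/2)\le C\varepsilon$.

Averaging over $T$ gives $\mathbb E_U\|q-\bar q\|_1\le C\varepsilon$, for any law on admissible matrices. This proves Eq. (3) and the upper bound in Eq. (4). Together with Lemma 3 for $\Delta=\rho$ and Lemma 1(d), it also proves Theorem 2.

*Lower bound.* By Eqs. (3) and (S18), it suffices to show that

$$\mathbb E_U\sum_S|p_0-q_0|\ge\tfrac38(1-n^2/M).$$

Mix two of the detected modes by a Haar-random element of $U(2)$. This leaves both the law of $U$ and the value $q_0(S)$ unchanged.

The amplitude for one photon in each of these two modes is a spin-1 matrix element. Hence $p_0(S)=|\mathbf v\cdot\mathbf e|^2$, with $\mathbf v\in\mathbb C^3$ fixed and $\mathbf e$ uniform on the real unit sphere. In a suitable frame this equals $a_1e_1^2+a_2e_2^2$ with $a_1,a_2\ge0$. Its mean is $(a_1+a_2)/3$.

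The function $\operatorname{sgn}(\frac12-|e_3|)$ has mean zero, and its product with $p_0(S)$ has mean $(a_1+a_2)/8$. Therefore

$$\mathbb E|p_0(S)-q_0(S)|\ge\tfrac38\,\mathbb Ep_0(S)=\frac{3}{8\mathcal D}.$$

Summing over $S$ completes the proof of Theorem 1. ∎

## V. Phase noise on the matrix elements

We now prove Theorem 3. Put $\lambda_*=n^{-1/n}$. First suppose that $\lambda\ge\lambda_*$, so that $1-\lambda^2\le2(\log n)/n$.

*Gaussian limit of source noise.* Fix $n$, take $K$ equal two-mode sources with $M=2K$, and let $K\to\infty$. Write $Y=G(G^\dagger G)^{-1/2}$, where $G^\dagger G/M\to1$ almost surely. Up to a constant factor, the noisy matrix $G^{\mathsf T}TG$ equals

$$\lambda X_K+(2K)^{-1/2}\sum_a(e^{i\phi_a}-\lambda)\Xi_a,\qquad X_K=(2K)^{-1/2}\sum_a\Xi_a.$$

Here $\Xi_a=g_{2a-1}g_{2a}^{\mathsf T}+g_{2a}g_{2a-1}^{\mathsf T}$ is built from the rows $g_i$ of $G$.

By the central limit theorem, $X_K\to X$ in law. Conditionally on $G$, the second cumulants of the noise term converge almost surely to those of $\sqrt{1-\lambda^2}\,X'$, where $X'$ is an independent copy of $X$. Its higher cumulants tend to zero.

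Define

$$\mathcal T_\lambda\mathcal H(X)=\mathbb E_{X'}\mathcal H\big(\lambda X+\sqrt{1-\lambda^2}\,X'\big).$$

The probabilities are polynomials in the matrix entries. So $\mathcal D\cdot(p,p_0,q_0)(S)$ converges jointly in law to $(\mathcal T_\lambda\mathcal H,\mathcal H,\mathcal B)$. Fatou's lemma, applied to (S17) and (S18), gives

$$\mathbb E|\mathcal T_\lambda\mathcal H-F\mathcal H-(1-F)\mathcal B|\le C\delta. \tag{S19}$$

*Comparison of the two noise models.* Expand $\mathcal H$ over pairs of perfect matchings. On each common edge, write $|X_e|^2=1+(|X_e|^2-1)$. This expands $\mathcal H$ in the orthonormal functions

$$\prod_{e\in\chi}X_e\prod_{e\in\chi'}\bar X_e\prod_{e\in\chi''}(|X_e|^2-1).$$

Here $\chi$ and $\chi'$ are edge-disjoint perfect matchings of the same $2k$ vertices, and $\chi''$ is a matching with $l$ edges on other vertices.

With $m=N-k-l$, each such function has coefficient $(2m-1)!!/(n-1)!!$. The number of these functions is at most

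$$\frac{n!\,(2k-1)!!^2\,(2l-1)!!}{(2k)!\,(2l)!\,(2m)!}.$$

Their total squared weight is therefore at most $c_kc_m/(c_N2^l\,l!)$.

The operator $\mathcal E_\lambda$ multiplies these functions by $\lambda^{2k}$, and $\mathcal T_\lambda$ multiplies them by $\lambda^{2k+2l}$. Since $\sum_{k+m=N-l}c_kc_m=1$,

$$\mathbb E|\mathcal E_\lambda\mathcal H-\mathcal T_\lambda\mathcal H|^2\le\frac{(1-\lambda^2)^2}{c_N}\sum_l\frac{l^2}{2^l\,l!}\le Cn^{-3/2}\log^2n.$$

Together with (S19), this proves Theorem 3 for $\lambda\ge\lambda_*$.

*Stronger noise.* For $\lambda<\lambda_*$ we have $\mathcal E_\lambda=\mathcal E_{\lambda/\lambda_*}\mathcal E_{\lambda_*}$. The operator $\mathcal E_{\lambda/\lambda_*}$ is a contraction in $L^1$, because phases on the entries preserve the law of $X$. We apply it to the bound at $\lambda_*$. Both $\lambda^n$ and $\lambda_*^n$ are at most $1/n$, so the terms proportional to them contribute $O(1/n)$. This gives the claim with $\lambda'=\lambda/\lambda_*$. ∎
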